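\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dH}{\,d\mathcal{H}^2}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{open}[remark]{Open problem}

\title{Sharp isoperimetric estimates for the Willmore energy of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^3$ be a bounded, open and convex set with $C^2$ boundary. Miura showed that the Willmore energy of $\partial\Omega$ is at least a constant times the isoperimetric ratio of $\Omega$, and left open the optimal value of the constant. We first find it for centrally symmetric sets, where balls are the only minimizers. Without symmetry, we obtain the same estimate up to a factor $0.91$, and we compute the exact optimal constant in the limit of large isoperimetric ratio.
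\end{abstract}

\section{Introduction}

Let $\mathcal K$ be the class of non-empty, bounded, open and convex sets $\Omega\subset\R^3$ with boundary of class $C^2$. The Willmore energy and the isoperimetric ratio of $\Omega\in\mathcal K$ are
\[
\W(\Omega)=\frac14\int_{\partial\Omega}H^2\dH,\qquad \I(\Omega)=\frac{P(\Omega)^{3/2}}{|\Omega|},
\]
where $H$ is the sum of the principal curvatures, $P(\Omega)$ is the perimeter and $|\Omega|$ is the volume. Both are scaling invariant and both are minimized by the unit ball $B$, for which $\W(B)=4\pi$ and $\I(B)=6\sqrt\pi$. We study their quotient
\[
\F(\Omega)=\frac{\W(\Omega)}{\I(\Omega)}=\frac{\W(\Omega)\,|\Omega|}{P(\Omega)^{3/2}}.
\]

The planar model is due to Gage \cite{Gage}: if $Y$ is a smooth, bounded and convex planar set, with curvature $\kappa$, then
\begin{equation}\label{gage}
P(Y)\int_{\partial Y}\kappa^2\,ds\ \ge\ \pi\,\frac{P(Y)^2}{|Y|},
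\end{equation}
with equality for discs. Green and Osher \cite{GO} extend \eqref{gage} to other convex functions of the curvature. In dimension three, R\"oger and Sch\"atzle \cite{RS} control $\I-\I(B)$ by a multiple of $\W-\W(B)$ when the latter is small. For general surfaces no global estimate is possible, since there are embedded spheres with $\W<8\pi$ and arbitrarily large isoperimetric ratio (see \cite{Schygulla}).

In \cite{Miura}, Miura proves that convexity restores such an estimate: there is a universal constant $C'$ such that
\begin{equation}\label{miura}
\I(\Omega)\le C'\,\W(\Omega)
\end{equation}
for every smooth $\Omega\in\mathcal K$, and this scaling law is optimal. He points out that his estimate, unlike \eqref{gage}, is meaningful only when $\I(\Omega)$ is large, and he leaves open the problem of the optimal value of $C'$, that is, of the infimum of $\F$. We are not aware of any later determination of it.

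Our first result solves this problem for centrally symmetric sets. It is a three-dimensional counterpart of \eqref{gage}.

\begin{theorem}\label{t1}
Let $\Omega\in\mathcal K$ be centrally symmetric. Then
\begin{equation}\label{main}
\F(\Omega)\ge\F(B)=\frac{2\sqrt\pi}{3},\qquad\text{that is,}\qquad \frac{\W(\Omega)}{4\pi}\ge\frac{P(\Omega)^{3/2}}{6\sqrt\pi\,|\Omega|}.
\end{equation}
Equality holds if and only if $\Omega$ is a ball.
\end{theorem}

In the second part of the paper we drop the symmetry assumption. We do not prove \eqref{main} for every convex set, but we obtain it with a loss of nine percent.

\begin{theorem}\label{t2}
For every $\Omega\in\mathcal K$,
\[
\F(\Omega)\ge 0.91\,\F(B).
\]
In particular, the optimal constant in \eqref{miura} satisfies $0.846<C'<0.930$.
\end{theorem}

In the regime of large isoperimetric ratio, we find the optimal constant among all convex sets. The extremal shapes are the following ones.

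\begin{definition}\label{discs}
For $l>0$, let $D_l$ be the convex set of revolution about the $x_3$-axis that is bounded by two horizontal discs of radius $1$ and by the surface with meridian
\[
r(\theta)=1+2l\sqrt{\cos\theta},\qquad x_3(\theta)=l\int_0^\theta\sqrt{\cos\vartheta}\,d\vartheta,\qquad|\theta|\le\frac\pi2 .
\]
As $l\to0$, we call $D_l$ a sequence of \emph{thinning discs}.
\end{definition}

The meridian is an arc of the rectangular elastica, a curve that also appears in the planar problem studied in \cite{HM}. The thickness of $D_l$ is $\gamma l$, where
\[
\gamma=\int_{-\pi/2}^{\pi/2}\sqrt{\cos\theta}\,d\theta=2.396\ldots
\]

\begin{theorem}\label{t3}
Let $\Omega_k\in\mathcal K$ be such that $\I(\Omega_k)\to+\infty$. Then
\begin{equation}\label{asym}
\liminf_{k\to\infty}\F(\Omega_k)\ge c_\infty:=\frac{\gamma^2}{4}\sqrt{\frac\pi2}=1.799\ldots
\end{equation}
The constant is sharp, since $\F(D_l)\to c_\infty$ as $l\to0$. Moreover, if $\F(\Omega_k)\to c_\infty$, then, up to similarities, $\Omega_k$ converges to a flat disc in the Hausdorff distance.
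\end{theorem}

Since $c_\infty>\F(B)=1.181\ldots$, inequality \eqref{main} also holds for every convex set whose isoperimetric ratio is above a universal threshold.

Gage proves \eqref{gage} by testing the curvature against the support function $h$ and applying Bonnesen's inequality. We test $H$ against $\sqrt{h-t}$, where $h-t$ is the support function of the inner parallel surface at distance $t$. The $L^2$ norm of this function is known exactly, and its integral against $H$ is an average over the planar projections of $\Omega$. On each projection we use the roots of the Steiner polynomial, as in \cite{GO}. The loss produced by averaging is controlled by Petty's projection inequality and is recovered by the choice of $t$. The proof of Theorem \ref{t3} ends with the isoperimetric inequality for metrics of non-positive curvature.

Section 2 collects the facts on convex sets that we need and reduces the problem to the projections. Theorem \ref{t1} is proved in Section 3, and Theorems \ref{t2} and \ref{t3} in Section 4.

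\section{Notations and Preliminaries}

\subsection{Notations and basic facts}

Our reference for convex geometry is \cite{Schneider}. We write $\fint$ for an integral mean, $\nu$ for the outer unit normal and $h_\Omega(\xi)=\sup_{x\in\Omega}x\cdot\xi$ for the support function. For a planar set $Y$, the symbols $|Y|$ and $P(Y)$ denote area and perimeter. The central symmetral of a convex set $K$ is $K^*=\frac12(K-K)$. Its support function is the even part of $h_K$.

\begin{prop}\label{planar}
Let $Y\subset\R^2$ be non-empty, bounded, open and convex, and set $a=|Y|/\pi$, $p=P(Y)/2\pi$. Then $p^2\ge a$ and
\begin{equation}\label{moments}
\frac1{2\pi}\int_{\partial Y}ds=p,\qquad\frac1{2\pi}\int_{\partial Y}h_Y(\nu)\,ds=a .
\end{equation}
Moreover $P(Y^*)=P(Y)$ and, by the difference body inequality,
\begin{equation}\label{diff}
|Y^*|\le\tfrac32|Y|.
\end{equation}
If $Y=-Y$, then
\begin{equation}\label{bonn}
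t_1:=p-\sqrt{p^2-a}\ \le\ h_Y\ \le\ p+\sqrt{p^2-a}=:t_2\qquad\text{on }\Sp^1 .
\end{equation}
\end{prop}

Estimate \eqref{bonn} is Bonnesen's inequality, which places the inradius and the circumradius in $[t_1,t_2]$. For a symmetric set, these are the minimum and the maximum of $h_Y$.

We denote by $V(\cdot,\cdot,\cdot)$ the mixed volume in $\R^3$. For $\Omega\in\mathcal K$ we have $V(B,\Omega,\Omega)=P(\Omega)/3$, and Minkowski's inequality reads
\begin{equation}\label{mink}
V(B,B,\Omega)=\frac16\int_{\partial\Omega}H\dH\ge\frac16\sqrt{16\pi P(\Omega)} .
\end{equation}
We also use the following form of the Alexandrov--Fenchel inequality (see \cite[\S7.4]{Schneider}).

\begin{prop}\label{af}
Let $K_0,K_1,K_2\subset\R^3$ be compact convex sets and let $U_{ij}=V(K_i,K_j,\Omega)$. If $U_{01},U_{02}>0$ and $\lambda=U_{01}/U_{02}$, then
\[
U_{11}-2\lambda U_{12}+\lambda^2U_{22}\le0 .
\]
\end{prop}

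Every compact convex set $K\subset\R^3$ has support measures $\Theta_1(K),\Theta_2(K)$ on $\R^3\times\Sp^2$, which are weakly continuous with respect to the Hausdorff distance (see \cite[\S4.2]{Schneider}). If $K$ has interior points, $\Theta_2(K)$ is the image of the area measure of $\partial K$ under $x\mapsto(x,\nu(x))$. If $\partial K$ is of class $C^2$, then $2\Theta_1(K)$ is the image of $H\dH$ under the same map. For a flat set $\overline Y\times\{0\}$, where $Y\subset\R^2$ has outer normal $n$,
\begin{equation}\label{flat}
2\int\psi\,d\Theta_1=\int_{\partial Y}\int_{-\pi/2}^{\pi/2}\psi(x,\,n\cos\theta+e_3\sin\theta)\,d\theta\,ds .
\end{equation}

Finally, we recall the isoperimetric inequality of Carleman, Beckenbach and Rad\'o (see \cite{BR}).

\begin{prop}\label{br}
Let $Y\subset\R^2$ be bounded, open and convex. If $\varrho$ is positive and continuous in a neighbourhood of $\overline Y$ and $\log\varrho$ is subharmonic, then
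\[
\Big(\int_{\partial Y}\varrho\,ds\Big)^2\ge4\pi\int_Y\varrho^2\,dx .
\]
\end{prop}

\subsection{Planar projections}

Since $\F$ is scaling invariant, we normalize $\Omega\in\mathcal K$ by
\begin{equation}\label{norm}
P(\Omega)=4\pi,\qquad\text{and we set}\qquad m=\frac{3|\Omega|}{4\pi}=\frac{\I(B)}{\I(\Omega)} .
\end{equation}
By the isoperimetric inequality $0<m\le1$, and $m=1$ only for balls. For $u\in\Sp^2$, let $Y_u$ be the orthogonal projection of $\Omega$ onto $u^\perp$. Its support function is the restriction of $h_\Omega$ to $u^\perp$. We set
\[
a(u)=\frac{|Y_u|}{\pi},\qquad p(u)=\frac{P(Y_u)}{2\pi}.
\]
Cauchy's formula gives
\begin{equation}\label{cauchy}
a(u)=\fint_{\partial\Omega}2|u\cdot\nu|\dH,\qquad\text{so that}\qquad 0<a\le2,\quad\fint_{\Sp^2}a\,du=1 .
\end{equation}
For fixed $\nu$, the quantity $|u\cdot\nu|$ is uniformly distributed on $[0,1]$. Hence, by \eqref{cauchy} and Jensen's inequality,
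\begin{equation}\label{jensen}
\fint_{\Sp^2}g(a(u))\,du\ge\int_0^1g(2x)\,dx\qquad\text{for every concave }g\in C([0,2]).
\end{equation}
Petty's projection inequality \cite{Petty} (see also \cite[\S10.9]{Schneider}) states that ellipsoids maximize $|\Omega|^2\int_{\Sp^2}|Y_u|^{-3}\,du$ among convex sets. In our notation,
\begin{equation}\label{petty}
\fint_{\Sp^2}a(u)^{-3}\,du\le m^{-2}.
\end{equation}

The next estimate is the starting point of all our proofs.

\begin{prop}\label{basic}
Let $\Omega\in\mathcal K$ satisfy \eqref{norm}, and let $0\le t<m$ be such that $h_\Omega\ge t$ on $\Sp^2$. Set
\[
\Phi_t(u)=\frac1{2\pi}\int_{\partial Y_u}\sqrt{h_\Omega(\nu)-t}\;ds .
\]
Then
\begin{equation}\label{start}
\frac{\F(\Omega)}{\F(B)}\ge\frac1{1-t/m}\Big(\fint_{\Sp^2}\Phi_t\,du\Big)^2 .
\end{equation}
\end{prop}

\begin{proof}
For $\psi\in C^\infty(\Sp^2)$ we have the classical identities
\[
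\frac1{8\pi}\int_{\partial\Omega}\psi(\nu)H\dH=\fint_{\Sp^2}h_\Omega\big(\tfrac12\Delta\psi+\psi\big),\qquad
\frac1{2\pi}\int_{\partial Y_u}\psi(\nu)\,ds=\fint_{\Sp^2\cap u^\perp}h_\Omega\,(\psi''+\psi),
\]
where $\psi''$ is the second derivative along the great circle. The mean of $\psi''$ over the great circles through a point is $\frac12\Delta\psi$. Therefore
\begin{equation}\label{kubota}
\frac1{8\pi}\int_{\partial\Omega}\psi(\nu)H\dH=\fint_{\Sp^2}\Big(\frac1{2\pi}\int_{\partial Y_u}\psi(\nu)\,ds\Big)du ,
\end{equation}
and by density this holds for every continuous $\psi$.

We take $\psi=\sqrt{h_\Omega-t}$. By the divergence theorem,
\[
\int_{\partial\Omega}\psi(\nu)^2\dH=3|\Omega|-tP(\Omega)=4\pi(m-t).
\]
So \eqref{kubota} and the Cauchy--Schwarz inequality give
\[
\Big(8\pi\fint_{\Sp^2}\Phi_t\,du\Big)^2\le4\W(\Omega)\cdot4\pi(m-t).
\]
Since $\F(\Omega)/\F(B)=m\,\W(\Omega)/4\pi$, this is \eqref{start}.
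\end{proof}

\section{Proof of Theorem \ref{t1}}

Balls give equality in \eqref{main}. We assume that $\Omega=-\Omega$ satisfies \eqref{norm} and is not a ball, so that $m<1$, and we prove the strict inequality. We set
\begin{equation}\label{choice}
q=\sqrt{1-m}\in(0,1),\qquad t=\frac3{16}(1-q),\qquad\tau=\frac tm=\frac{3}{16(1+q)} .
\end{equation}
The proof has four steps. In the first two we estimate $\Phi_t(u)$ for a fixed direction $u$, and in the last two we integrate over $u$.

\subsubsection*{Step 1: the projections are not too thin}

We claim that, for every $u\in\Sp^2$,
\begin{equation}\label{thick}
\sqrt{a(u)}\ \ge\ \frac{a(u)}{p(u)}\ \ge\ 1-q=\frac{16}{3}\,t .
\end{equation}
The first inequality is $p^2\ge a$. For the second one we apply Proposition \ref{af} with $K_0=[0,u]$, $K_1=\overline\Omega$ and $K_2=\overline B$. We have $U_{01}=|Y_u|/3$ and $U_{02}=P(Y_u)/6$, so that $\lambda=a(u)/p(u)$. By \eqref{norm} and \eqref{mink},
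\[
U_{11}=\frac{4\pi}3m,\qquad U_{12}=\frac{4\pi}3,\qquad U_{22}\ge\frac{4\pi}3 .
\]
Hence $m-2\lambda+\lambda^2\le0$, which gives $\lambda\ge1-q$.

\subsubsection*{Step 2: the planar estimate}

We show that $h_\Omega>t$ on $\Sp^2$ and that
\begin{equation}\label{plan}
\Phi_t(u)\ge\varphi(a(u)),\qquad\text{where}\qquad\varphi(a)=\sqrt{a^{3/2}-ta}\,.
\end{equation}
Fix $u$, write $a=a(u)$, $p=p(u)$, and let $t_1,t_2$ be given by \eqref{bonn} for the symmetric set $Y_u$. Then $t_1+t_2=2p$ and $t_1t_2=a$, so that $t_1\ge a/2p>t$ by \eqref{thick}. Since $u$ is arbitrary, $h_\Omega>t$ on the whole sphere.

On $[t_1,t_2]$ the concave function $y\mapsto\sqrt{y-t}$ lies above the affine function $\ell$ that agrees with it at the endpoints. By \eqref{bonn} and \eqref{moments},
\[
\Phi_t(u)\ge\frac1{2\pi}\int_{\partial Y_u}\ell(h_\Omega(\nu))\,ds=\frac{t_2\,\ell(t_1)+t_1\,\ell(t_2)}2=\frac{t_2\sqrt{t_1-t}+t_1\sqrt{t_2-t}}2 .
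\]
Squaring, we obtain $4\Phi_t(u)^2\ge G(p)$, where
\[
G(y)=2ay-t(4y^2-2a)+2a\sqrt{a-2ty+t^2},\qquad y\in[\sqrt a,p].
\]
By \eqref{thick}, on this interval $ty\le\frac3{16}a$ and $t\le\frac3{16}\sqrt a$. Therefore
\[
G'(y)=2a-8ty-\frac{2at}{\sqrt{a-2ty+t^2}}\ge a\Big(2-\frac32-\frac38\sqrt{\frac85}\Big)>0 .
\]
It follows that $G(p)\ge G(\sqrt a)=4(a^{3/2}-ta)$, which proves \eqref{plan}.

\subsubsection*{Step 3: integration over the directions}

We prove that
\begin{equation}\label{aver}
\fint_{\Sp^2}\varphi(a(u))\,du\ \ge\ m\,\varphi(m)+\int_m^1\varphi(2x)\,dx=:E .
\end{equation}
By \eqref{cauchy} and \eqref{thick}, $a(u)\in[a_0,2]$, where $a_0=(1-q)^2<m$. Writing $s=\sqrt a$, a direct computation gives
\[
-a^5\varphi''(a)=\frac{s^7}{(s-t)^{3/2}}\cdot\frac{3(s-t)^2+t^2}{16}.
\]
Both factors are positive and increasing for $s\ge\frac{16}3t$, that is, for $a\ge a_0$.

Let $g(a)=\varphi(a)+\Lambda a^{-3}$, where $\Lambda$ is determined by
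\begin{equation}\label{Lam}
\int_m^{2m}(2m-a)\,g''(a)\,da=0 .
\end{equation}
Since $\varphi''<0$, we have $\Lambda>0$. If $L$ is the tangent line to $g$ at $m$, then \eqref{Lam} says that $g(2m)=L(2m)$.

The function $a^5g''=12\Lambda+a^5\varphi''$ is strictly decreasing, so by \eqref{Lam} it vanishes at some $b\in(m,2m)$. Thus $g-L$ is convex on $[a_0,b]$, where it has a double zero at $m$, and it is concave on $[b,2]$, where it vanishes at $2m$. Consequently $g\ge L$ on $[a_0,2m]$ and $(g-L)'(2m)\le0$. The function
\[
\tilde g=L\ \text{ on }[0,2m],\qquad\tilde g=g\ \text{ on }[2m,2]
\]
is therefore concave, and $\tilde g\le g$ on $[a_0,2]$. By \eqref{jensen},
\[
\fint_{\Sp^2}g(a(u))\,du\ge\int_0^1\tilde g(2x)\,dx=m\,g(m)+\int_m^1g(2x)\,dx\ge E+\Lambda m^{-2}.
\]
Together with Petty's inequality \eqref{petty}, this gives \eqref{aver}.

\subsubsection*{Step 4: conclusion}

Let $\omega=\sqrt{1-\tau}$. By \eqref{start}, \eqref{plan} and \eqref{aver}, it is enough to prove that $E>\omega$.

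For $a\ge m$ we have $m/\sqrt a\in[0,1]$. By the concavity of $y\mapsto\sqrt{1-\tau y}$ on $[0,1]$,
\[
\varphi(a)=a^{3/4}\sqrt{1-\tau\frac m{\sqrt a}}\ \ge\ \omega\,a^{3/4}+(1-\omega)\big(a^{3/4}-m\,a^{1/4}\big).
\]
Inserting this in the definition of $E$, we get
\begin{equation}\label{E}
E\ge\omega A_3+(1-\omega)(A_3-mA_1),
\end{equation}
where
\[
A_3=1-\alpha(1-m^{7/4}),\quad A_1=1-\beta(1-m^{5/4}),\quad\alpha=1-\tfrac47\,2^{3/4},\quad\beta=1-\tfrac45\,2^{1/4}.
\]
Since $1.68^4<8<1.75^4$ and $2<1.2^4$, we have $0<\alpha<\frac1{25}<\beta$. Using $1-m^{7/4}\le1-m^2$ and $1-m^{5/4}\ge1-m$, we find
\[
A_3-mA_1\ge(1-m)\big(1-\alpha(1+m)+\beta m\big)\ge\tfrac{24}{25}(1-m).
\]
Hence \eqref{E} gives
\begin{equation}\label{E2}
E-\omega\ge\frac{\omega(1-m)}{25}\Big(24\,\frac{1-\omega}{\omega}-\frac{1-m^{7/4}}{1-m}\Big).
\end{equation}

We estimate the two terms in the bracket. Since $\omega\le1-\tau/2$, by \eqref{choice}
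\[
24\,\frac{1-\omega}\omega=\frac{24\,\tau}{\omega+\omega^2}\ge\frac{24\,\tau}{2-\frac32\tau}=\frac{144}{55+64q}.
\]
Since $x^{3/4}\le1-\frac34(1-x)$,
\[
\frac{1-m^{7/4}}{1-m}=\frac74\fint_m^1x^{3/4}\,dx\le\frac74\Big(1-\frac38q^2\Big).
\]
Finally $64q\le22+47q^2$, because $64^2<4\cdot22\cdot47$. Therefore
\[
\Big(1-\frac38q^2\Big)(55+64q)\le77+\frac{145}8q^2-\frac{141}8q^4\le77+\frac{145^2}{32\cdot141}<82 .
\]
As $\frac74\cdot82<144$, the bracket in \eqref{E2} is positive, and the proof is complete. \qed

\begin{remark}
The analogue of \eqref{plan} with $t=0$ is a special case of the planar $L_p$ Minkowski inequality of B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ}, with exponent $1/2$. It is not sufficient here, because $\fint_{\Sp^2}a^{3/4}\,du<1$ unless $a$ is constant. The factor $(1-t/m)^{-1}$ in \eqref{start} compensates for this loss.
\end{remark}

\section{The results without symmetry}

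\subsubsection*{Proof of Theorem \ref{t2}}

\begin{proof}
Let $\Omega\in\mathcal K$ satisfy \eqref{norm}. We first choose an origin that is a good centre for all the projections at once. By John's theorem there is an invertible linear map $T$ such that
\[
B\subset T\Omega^*\subset\sqrt3\,B .
\]
We translate $\Omega$ so that the Steiner point of $T\Omega$ is the origin.

Fix $u\in\Sp^2$ and let $Z$ be the orthogonal projection of $T\Omega$ onto $(Tu)^\perp$. Then $Z$ is the image of $Y_u$ under a linear isomorphism. We write $h_Z=h_e+h_o$, where $h_e=h_{Z^*}$ is even and $h_o$ is odd. On the unit circle $1\le h_e\le\sqrt3$.

The Steiner point commutes with orthogonal projections, so the first Fourier coefficients of $h_Z$ vanish. Hence
\[
h_o(\theta)=\sum_{j=3,5,\dots}r_j\cos(j\theta-\theta_j),\qquad|Z^*|-|Z|=\frac12\int_0^{2\pi}\big(h_o'^2-h_o^2\big)\,d\theta=\frac\pi2\sum_j(j^2-1)r_j^2 .
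\]
Since $\sum_{j=3,5,\dots}(j^2-1)^{-1}=\frac14$, the Cauchy--Schwarz inequality gives
\[
\max h_o^2\le\frac{|Z^*|-|Z|}{2\pi}.
\]
Let $\rho=\min h_e\ge1$. The set $Z^*$ lies in the intersection of a centred strip of width $2\rho$ with the centred disc of radius $\sqrt3\rho$, so
\[
|Z^*|\le\Big(2\sqrt2+6\arcsin\frac1{\sqrt3}\Big)\rho^2<1.04\cdot2\pi\rho^2 .
\]
Therefore $\delta:=\max|h_o|/h_e$ satisfies $\delta^2\le1.04\,(1-|Z|/|Z^*|)$.

Both $\delta$ and $|Z|/|Z^*|$ are invariant under linear isomorphisms, so we can return to $Y_u$. Write $a=a(u)$, $p=p(u)$ and $a^*=|Y_u^*|/\pi$. By \eqref{diff},
\begin{equation}\label{delta}
(1-\delta^2)\,a^*\ge a-0.04\,(a^*-a)\ge0.98\,a ,
\end{equation}
and in particular $\delta<1$. Let $t_1,t_2$ be given by \eqref{bonn} for the symmetric set $Y_u^*$, so that $t_1+t_2=2p$ and $t_1t_2=a^*$. Then
\[
0<y_1:=(1-\delta)\,t_1\le h_\Omega\le(1+\delta)\,t_2=:y_2\qquad\text{on }\Sp^2\cap u^\perp .
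\]
We have $y_1y_2\ge0.98\,a$ by \eqref{delta}, and $\sqrt{y_1}+\sqrt{y_2}\le2\sqrt p$ by the Cauchy--Schwarz inequality. By concavity,
\[
\sqrt y\ge\frac{y+\sqrt{y_1y_2}}{\sqrt{y_1}+\sqrt{y_2}}\qquad\text{for }y\in[y_1,y_2].
\]
Integrating over $\partial Y_u$ and using \eqref{moments}, we obtain
\begin{equation}\label{gen}
\Phi_0(u)\ge\frac{a+p\sqrt{0.98\,a}}{2\sqrt p}\ge0.98^{1/4}\,a^{3/4}.
\end{equation}
By \eqref{jensen}, $\fint_{\Sp^2}a^{3/4}\,du\ge\frac47\,2^{3/4}>0.96$. Proposition \ref{basic} with $t=0$ now gives
\[
\frac{\F(\Omega)}{\F(B)}\ge\sqrt{0.98}\cdot0.96^2>0.91 .\qedhere
\]
\end{proof}

\begin{remark}\label{diamrem}
Estimate \eqref{gen} also controls the diameter. Let $\Omega$ satisfy \eqref{norm} and let $e\in\Sp^2$ be the direction of a diameter. Then $p(u)\ge\diam(\Omega)|u\times e|/\pi$, and $\sqrt{|u\times e|}\ge1-(u\cdot e)^2$. The first inequality in \eqref{gen} gives $\Phi_0\ge0.49\sqrt{ap}$, and $\sqrt a\ge a/\sqrt2$. By \eqref{cauchy},
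\[
\fint_{\Sp^2}\Phi_0\,du\ge0.49\sqrt{\frac{\diam(\Omega)}{2\pi}}\fint_{\Sp^2}a(u)\big(1-(u\cdot e)^2\big)du\ge\frac{0.49}3\sqrt{\frac{\diam(\Omega)}{2\pi}} .
\]
Hence, by \eqref{start},
\[
\diam(\Omega)\le240\,\frac{\F(\Omega)}{\F(B)} .
\]
\end{remark}

\subsubsection*{Proof of Theorem \ref{t3}}

\begin{proof}
We start with \eqref{asym}. Passing to a subsequence, we may assume that $\F(\Omega_k)$ has a finite limit. We normalize $P(\Omega_k)=4\pi$. Then $|\Omega_k|\to0$, and the diameters are bounded by Remark \ref{diamrem}. In particular the minimal width $w_k$ of $\Omega_k$ tends to zero.

We write $x=(x',x_3)$. After rigid motions, the sets $\Omega_k$ are uniformly bounded and $\Omega_k\subset\{0<x_3<w_k\}$. Let
\[
\widetilde\Omega_k=\{(x',x_3/w_k):x\in\Omega_k\}.
\]
By the Blaschke selection theorem, along a further subsequence, $\Omega_k\to\overline Y\times\{0\}$ and $\widetilde\Omega_k\to K$. Here $K$ is compact and convex, $\overline Y$ is its projection onto $\R^2$ and $Y$ is the interior of $\overline Y$. By the continuity of the surface area, $2|Y|=4\pi$.

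The set $K$ has interior points. Otherwise it would lie in a plane, which is not vertical because $|Y|>0$. Then $\Omega_k$ would lie in a slab of width $o(w_k)$, against the definition of $w_k$.

Let $f(x')$ be the length of the vertical section of $K$ over $x'\in\overline Y$. The function $f$ is concave, bounded and upper semicontinuous on $\overline Y$, it is positive in $Y$, and
\begin{equation}\label{vol}
\frac{|\Omega_k|}{w_k}\to\int_Yf\,dx' .
\end{equation}

Fix $\varepsilon\in(0,1)$ and a continuous function $g\ge0$ on $\R^2$, and set $\psi(x,\nu)=g(x')\sqrt{(|\nu'|-\varepsilon)_+}$. Then
\begin{equation}\label{young}
4w_k\W(\Omega_k)\ge2\int_{\partial\Omega_k}H\psi\dH-\frac1{w_k}\int_{\partial\Omega_k}\psi^2\dH .
\end{equation}
By the weak continuity of $\Theta_1$ and by \eqref{flat},
\begin{equation}\label{first}
\int_{\partial\Omega_k}H\psi\dH\to\int_{-\pi/2}^{\pi/2}\sqrt{(\cos\theta-\varepsilon)_+}\,d\theta\int_{\partial Y}g\,ds .
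\end{equation}

To estimate the last term in \eqref{young}, let $\tilde\nu$ be the normal of $\widetilde\Omega_k$. Under the vertical dilation, the measure $\nu\dH$ on $\partial\Omega_k$ corresponds to $(w_k\tilde\nu',\tilde\nu_3)\dH$ on $\partial\widetilde\Omega_k$. In particular, $|\nu'|>\varepsilon$ implies $|\tilde\nu_3|\le w_k/\varepsilon$. Hence, for every $\eta>0$ and all large $k$,
\[
\frac1{w_k}\int_{\partial\Omega_k}\psi^2\dH\le\int_{\{|\nu_3|\le\eta\}}g^2\,d\Theta_2(\widetilde\Omega_k).
\]
The domain of integration is closed. We can therefore use the weak continuity of $\Theta_2$ and then let $\eta\to0$, obtaining
\begin{equation}\label{second}
\limsup_{k\to\infty}\frac1{w_k}\int_{\partial\Omega_k}\psi^2\dH\le\int_{\{\nu_3=0\}}g^2\,d\Theta_2(K)=\int_{\partial Y}fg^2\,ds .
\end{equation}
The equality holds because the part of $\partial K$ with horizontal normal is the vertical wall over $\partial Y$, which has height $f$.

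We combine \eqref{young}, \eqref{first} and \eqref{second} and let $\varepsilon\to0$. This gives
\[
\liminf_{k\to\infty}4w_k\W(\Omega_k)\ge\int_{\partial Y}\big(2\gamma g-fg^2\big)\,ds .
\]
By density the same holds for every non-negative $g\in L^2(\partial Y)$. Taking $g=\gamma/(f+\eta)$ and letting $\eta\to0$, we get
\begin{equation}\label{edge}
\liminf_{k\to\infty}4w_k\W(\Omega_k)\ge\gamma^2\int_{\partial Y}\frac{ds}f .
\end{equation}

We may assume that $0\in Y$. For $0<\lambda<1$ and $\eta>0$, the function $\varrho(x')=(f(\lambda x')+\eta)^{-1}$ has a convex logarithm in a neighbourhood of $\overline Y$, so Proposition \ref{br} applies. Since $f$ is concave and upper semicontinuous, $f(\lambda x')\to f(x')$ on $\overline Y$ as $\lambda\to1$. We let $\lambda\to1$ and then $\eta\to0$, and we apply H\"older's inequality:
\begin{equation}\label{carl}
\int_{\partial Y}\frac{ds}f\ \ge\ \Big(4\pi\int_Y\frac{dx'}{f^2}\Big)^{1/2}\ \ge\ \frac{2\sqrt\pi\,|Y|^{3/2}}{\int_Yf\,dx'} .
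\end{equation}
From \eqref{vol}, \eqref{edge}, \eqref{carl} and $P(\Omega_k)=2|Y|$, we conclude that
\[
\lim_{k\to\infty}\F(\Omega_k)\ge\frac{\gamma^2\cdot2\sqrt\pi\,|Y|^{3/2}}{4\,(2|Y|)^{3/2}}=c_\infty .
\]

If $\F(\Omega_k)\to c_\infty$, both inequalities in \eqref{carl} are equalities. The second one forces $f$ to be constant. The first one is then the equality case of the planar isoperimetric inequality, so $Y$ is a disc. The argument applies to every subsequence, which proves the last statement of the theorem.

It remains to compute the limit along the thinning discs of Definition \ref{discs}. On the meridian of $D_l$ the outer normal is $(\cos\theta,\sin\theta)$ and the length element is $l\,d\theta/\sqrt{\cos\theta}$. The principal curvatures are $\sqrt{\cos\theta}/l$ and $\cos\theta/r$. They are non-negative and vanish at $\theta=\pm\pi/2$, so $D_l\in\mathcal K$. Moreover
\[
4\W(D_l)=2\pi\int_{-\pi/2}^{\pi/2}\Big(\frac{\sqrt{\cos\theta}}l+\frac{\cos\theta}r\Big)^2\frac{r\,l}{\sqrt{\cos\theta}}\,d\theta=\frac{2\pi\gamma}l+O(1),
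\]
while $|D_l|=\pi\gamma l+O(l^2)$ and $P(D_l)=2\pi+O(l)$. Hence $\I(D_l)\to+\infty$ and
\[
\F(D_l)\to\frac{2\pi^2\gamma^2}{4\,(2\pi)^{3/2}}=c_\infty .\qedhere
\]
\end{proof}

\begin{open}
Two questions remain.
\begin{itemize}
\item We conjecture that \eqref{main} holds for every $\Omega\in\mathcal K$, that is, that the optimal constant in \eqref{miura} is $3/(2\sqrt\pi)$. Symmetry enters the proof of Theorem \ref{t1} only in Step 2. It would be enough to find a position of the origin for which $h_\Omega\ge t$ and \eqref{plan} holds on average over $u$.
\item We do not know the least value of $\W$ among convex sets with a given isoperimetric ratio. Theorem \ref{t3} gives its leading term as the ratio tends to infinity.
\end{itemize}
\end{open}

\end{document}
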